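# Bridgeless graphs have superlinearly many lines

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every connected bridgeless graph on $n$ vertices has at least $n^{12/11-o(1)}$ metric lines. Hence only finitely many bridgeless graphs have fewer lines than vertices, as conjectured by Aboulker, Matamala, Rochet and Zamora. In particular, the Chen–Chvátal conjecture holds for all sufficiently large graphs. We also construct graphs with no universal line and only $O(n^{8/7})$ lines, disproving the conjectured lower bound $\Omega(n^{4/3})$.

## 1. Introduction

Graphs are finite and connected, and a *geodesic* is a shortest path. The *line* $L(p,q)$ generated by distinct vertices $p,q$ consists of the vertices that lie on a common geodesic with $p$ and $q$. It is *universal* if it contains every vertex. Let $\ell(G)$ be the number of distinct lines of an $n$-vertex graph $G$, and $\mathrm{br}(G)$ its number of bridges. Every bridge generates a universal line.

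**Previous results.** Chen and Chvátal [3] conjectured that an $n$-point metric space without a universal line has at least $n$ lines. For graphs without a universal line, Chiniforooshan and Chvátal [4] proved $\ell(G)=\Omega(n^{2/7})$. Aboulker, Chen, Huzhang, Kapadia and Supko [1] improved this to $\Omega(n^{4/7})$. The best previous bound is Huang's $\Omega(n^{2/3})$ [6], which holds in all metric spaces without a universal line.

We settle two further problems.

* Aboulker, Matamala, Rochet and Zamora [2] asked whether all graphs with $\ell(G)+\mathrm{br}(G)<n$ arise from finitely many graphs by replacing bridges with paths. They conjectured in particular that only finitely many bridgeless graphs have $\ell(G)<n$. This was known for a class containing the chordal and distance-hereditary graphs [2], for bipartite graphs [8], and for graphs of bounded diameter [1]. See [7] for recent work.
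* Conjecture 3 of Chvátal's survey [5] states that graphs without a universal line have $\Omega(n^{4/3})$ lines. This holds for bounded diameter [1, 4].

**New results.**

**Theorem 1.** Every bridgeless graph on $n\ge3$ vertices has $\Omega\big(n^{12/11}/(\log n)^{2/11}\big)$ lines.

**Corollary 2.**

(a) Only finitely many bridgeless graphs have fewer lines than vertices. Hence the Chen–Chvátal conjecture holds for all sufficiently large graphs.

(b) All graphs with $\ell(G)+\mathrm{br}(G)<n$ arise from a finite set of graphs by replacing bridges with paths.

**Theorem 3.** There are arbitrarily large graphs with no universal line and $O(n^{8/7})$ lines.

We do not close the gap between $12/11$ and $8/7$, and we do not determine the finite exceptional sets.

**Method.** The key idea of [4] is that many generators of one line yield many points with no three collinear, and hence quadratically many other lines. We make this count additive. For suitable generators, the new lines obtained from different old lines seldom coincide (Lemma 10). Sections 4 and 5 show that a graph with few lines has many such generators.

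Section 2 builds on the analysis of pairs with a common line in [1, 6]. Lemma 4 for distance two appears in [8].

## 2. Pairs that generate the same line

Write $[v_1\dots v_k]$ if $d(v_1,v_k)=\sum_i d(v_i,v_{i+1})$, with repetitions allowed. Put
$$I(p,q)=\{v:[p\,v\,q]\},\qquad I^\circ(p,q)=I(p,q)\setminus\{p,q\},\qquad C(p,q)=\{v:[p\,q\,v]\}.$$
Then $L(p,q)$ is the disjoint union of $C(q,p)$, $I^\circ(p,q)$ and $C(p,q)$.

In Sections 2–5, $G$ is bridgeless, $\ell=\ell(G)$ and $M=\ell+n$. **A pair always means two vertices at distance at least $2$.**

Suppose two pairs lie on a common geodesic. They *overlap* if their subpaths share an edge. Otherwise they are *opposed*: they can be named $(p,q),(p',q')$ so that $[q\,p\,p'q']$, possibly with $p=p'$. We then call $q,q'$ the *outer ends*.

**Lemma 4.** Every edge of $G[L(p,q)]$ with exactly one end in $C(p,q)$ joins $q$ to $I^\circ(p,q)$.

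*Proof.* The function $d(p,\cdot)-d(q,\cdot)$ changes by at most $2$ along an edge. Its values on $C(p,q)$ and $C(q,p)$ differ by at least $4$, so no edge joins these sets. A neighbour of $I^\circ(p,q)$ is within distance $d(p,q)$ of $p$, and the only such vertex of $C(p,q)$ is $q$. ∎

Define *levels* on $L=L(p,q)$ by $\kappa(v)=-d(p,v)$ on $C(q,p)$ and $\kappa(v)=d(p,v)$ elsewhere. Call $a\in L$ a *gate* if $d(a,v)=|\kappa(a)-\kappa(v)|$ for all $v\in L$. A gate is alone on its level, and $p,q$ are gates.

**Lemma 5.**

(a) Suppose $(a,b)$ generates $L$ and overlaps $(p,q)$, with $\kappa(a)<\kappa(b)$. Then its level function differs from $\kappa$ by a constant. In particular, $a$ and $b$ are gates.

(b) If $a,b$ are gates with $\kappa(a)\le\kappa(p)$ and $\kappa(b)\ge\kappa(q)$, then
$$C(b,a)=\{\kappa\le\kappa(a)\},\qquad C(a,b)=\{\kappa\ge\kappa(b)\},\qquad L(a,b)=L\cup I(a,b).$$

(c) A vertex of $I(p,q)$ that is alone on its level is a gate.

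*Proof.* (a) Normalize the level function $\kappa'$ of $(a,b)$ to agree with $\kappa$ on the common geodesic. By Lemma 4, both functions change by at most $1$ along edges of $G[L]$. Since $\kappa'(q)-\kappa'(p)=d(p,q)$, they agree on $I(p,q)$. Likewise they agree on $I(a,b)$.

Let $v\in C(p,q)\setminus I(a,b)$. As $\kappa(a)<\kappa(q)$, a geodesic from $q$ to $v$ starts outside $C(b,a)$ and avoids $a$. By Lemma 4 it never enters $C(b,a)$, so $v\in C(a,b)$. By symmetry assume $\kappa(b)\le\kappa(q)$. Then $[p\,b\,q\,v]$, which gives $\kappa'(v)=\kappa(v)$. The set $C(q,p)$ is treated in the same way.

(b) Since $[a\,p\,q\,b]$, both $C(a,b)$ and $C(b,a)$ lie in $L$. The rest follows from the definition of a gate.

(c) For each $v\in L$, a geodesic containing $p,q,v$ runs through consecutive levels. It therefore contains the given vertex. ∎

**Lemma 6.** Suppose $(p,q)$ and $(p',q')$ generate $L$, and $[q\,p\,p'q']$. Let $v\in C(p,q)$.

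(a) Every geodesic from $v$ to $p'$ or to $p$ passes through $q$, and $[v\,q\,p\,p'q']$. Thus $C(q',q)=C(p,q)$. Also $I^\circ(p,q)\cap I^\circ(p',q')=\emptyset$.

(b) If $u\notin L$ is adjacent to $v$, then $u\in I(v,q')$.

*Proof.* The connected set $I^\circ(p,q)\cup C(p,q)$ avoids $p'$ and contains $q\in C(q',p')$. By Lemma 4 it lies in $C(q',p')$. Every geodesic from $v$ to $p'$ therefore stays in $L$, and so leaves $C(p,q)$ through $q$. This gives $[v\,q\,p\,p'q']$. Geodesics from $v$ to $p$ extend to $p'$, and (a) follows.

For (b), we have $d(u,p)\le d(v,p)$ because $u\notin C(p,q)$. Since $u\notin L(p',q')$,
$$d(u,q')<d(u,p')+d(p',q')\le d(v,p)+d(p,q')=d(v,q').\qquad∎$$

Call a pair *closed* if $L(p,q)=I(p,q)$. Call a line *tame* if every two pairs generating it lie on a common geodesic. Call an ordered pair $(p,q)$ *bypassed* if some geodesic from $p$ to a vertex of $C(p,q)$ avoids $q$.

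**Lemma 7.**

(a) A line generated by a non-closed pair is tame.

(b) If $(p,q)$ and $(q,p)$ are both bypassed, then $\{p,q\}$ overlaps every pair with the same line.

(c) A line that is not tame is generated by $O(\sqrt\ell)$ pairs.

*Proof.* We use Menger's four-point lemma ([9]; see also [6, §2]). Suppose that every three of four points lie on a geodesic, but the four do not. Then they form a *rectangle* $x,y,\bar x,\bar y$, meaning
$$d(x,y)=d(\bar x,\bar y)=\alpha,\quad d(y,\bar x)=d(\bar y,x)=\beta,\quad d(x,\bar x)=d(y,\bar y)=\alpha+\beta.$$
For $v\in I^\circ(x,y)$ we have $d(v,\bar x)=d(v,y)+\beta$ and $d(v,\bar y)=d(v,x)+\beta$. Hence
$$I^\circ(x,y)\cap L(\bar x,\bar y)=\emptyset.\tag{1}$$
So two pairs with the same line and no common geodesic are the diagonals of a rectangle. Both are closed. Indeed, if $v\in C(x,\bar x)\setminus\{\bar x\}$, then $\bar x$ lies between every two of $v,y,\bar y$, so $v\notin L(y,\bar y)$.

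(a) Let $f$ be a non-closed generator. Any closed generator lies on a geodesic with $f$, and its subpath contains $f$. By Lemma 5(a), it consists of the unique lowest and highest vertices for the levels of $f$. So there is at most one closed generator, and the line is tame.

(b) The pair is not closed. By Lemma 6(a), it is opposed to no pair with the same line.

(c) All $s$ generators are closed, so every two are the diagonals of a rectangle. They have a common length, and the map $x\mapsto\bar x$ exchanging the ends of each generator preserves distances. If the length is $2$, one end from each generator gives a clique, and $\ell\ge\binom s2$.

Otherwise, for every two generators choose an end $x$ of one and an end $y$ of the other with $d(x,y)\ge2$. A geodesic from $x$ through $\bar y$ to $\bar x$ shows that $(x,y)$ is bypassed. Similarly $(y,x)$ is bypassed. If two chosen pairs had the same line, they would overlap by (b). An end $z$ of one would then lie in the set $I^\circ(x,y)$ of the other. But $\bar z$ would lie both in their common line and in $I^\circ(\bar x,\bar y)$, contrary to (1). So again $\ell\ge\binom s2$. ∎

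A *star* is a family of pairs $(p_i,q_i)$ with the same line such that $[q_i\,p_i\,p_j\,q_j]$ whenever $i\ne j$. Part (a) below is the argument of [4].

**Lemma 8.**

(a) A star of size $s$ satisfies $\binom s2\le\ell$.

(b) Any $t$ pairwise opposed generators of a non-universal line include a star of size at least $(t-1)/2$.

(c) Any family of pairwise opposed generators of one line has at most $n$ members.

*Proof.* (a) For distinct $i,j,k$ we have $d(q_i,q_k)+d(q_k,q_j)\ge d(q_i,q_j)+2d(p_k,q_k)$. Thus $L(q_i,q_j)$ contains no other $q_k$.

(c) The sets $I^\circ$ are nonempty and, by Lemma 6(a), disjoint.

(b) Choose a vertex $v$ of the line with a neighbour $u$ outside it. Discard the pair, if any, whose set $I^\circ$ contains $v$. Name each other pair $e=(p_e,q_e)$ so that $[v\,p_e\,q_e]$. Write $e\to f$ if $[v\,p_e\,q_e\,p_f\,q_f]$. By Lemma 6(a), any two pairs either are joined by an arrow or satisfy $[q_e\,p_e\,p_f\,q_f]$.

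Along a geodesic from $v$, the function $d(u,\cdot)-d(v,\cdot)$ is nonincreasing, with values in $\{1,0,-1\}$. It drops between $p_e$ and $q_e$, since $u\notin L(p_e,q_e)$. So there is no chain $e\to f\to g$. The pairs with an incoming arrow therefore form a star, and so do the remaining pairs. ∎

## 3. Rods give many lines

A *rod* is a geodesic $x_0\dots x_k$ with the following property. If $z$ is off the rod and adjacent to an internal vertex $x_j$, then $d(z,x_i)=|i-j|+1$ for all $i$.

Let $(p,q)$ be a pair of internal vertices of a rod. It has a unique geodesic, and all neighbours of $q$ except the one towards $p$ lie in $C(p,q)$. The last edge of this geodesic is not a bridge. Hence another edge $vu$ leaves $C(p,q)$, and by Lemma 4
$$v\in C(p,q)\setminus\{q\},\qquad u\notin L(p,q).$$
Call $vu$ an *exit* of $(p,q)$. In particular, $L(p,q)$ is tame and not universal.

Such a pair is a *branch pair* if $p$ and $q$ have degree at least $3$. It is a *thread pair* if all vertices of $I(p,q)$ have degree $2$.

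**Lemma 9.** Two distinct branch pairs with the same line are opposed, and the same holds for thread pairs. Moreover, a thread pair $(p,q)$ is determined by $q$ and $C(p,q)$.

*Proof.* If two distinct branch pairs with the same line overlap, an end $x$ of one is interior to the other. All neighbours of $x$ lie in the line. By Lemma 4 they all lie on the unique geodesic of the second pair. This is impossible, as $\deg x\ge3$.

Suppose either assertion about thread pairs fails. After renaming, we have thread pairs $(p,q),(\tilde p,\tilde q)$ pointing in the same direction, with $\tilde p\in I^\circ(p,q)$. The sets $C(p,q)$ and $C(\tilde p,\tilde q)$ are nested, by Lemma 5 or by assumption. An exit $vu$ from the smaller set has $v$ in both sets and $u$ outside both lines.

A geodesic from $\tilde p$ to $u$ avoids $\tilde q$. Since the degrees are $2$, it passes through $p$. Thus
$$d(\tilde p,u)\ge d(p,u)+1\ge d(p,v)\ge d(\tilde p,v)+1.$$
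This gives $u\in C(\tilde p,\tilde q)$, a contradiction. ∎

A *couple* consists of pairs $(p,q),(p',q')$ with the same line and $[q\,p\,p'q']$.

**Lemma 10.** Among couples of branch pairs, the line $L(q,q')$ determines $\{q,q'\}$. The same holds among couples of thread pairs.

*Proof.* Take a couple and an exit $vu$ of $(p',q')$. Lemma 6 gives $C(q,q')=C(p',q')$ and $u\in I(q,v)$. Lemma 4 then gives $u\notin L(q,q')$. Hence $(q,q')$ is bypassed, and by symmetry so is $(q',q)$.

Suppose two couples, indexed by $1$ and $2$, have different outer pairs generating the same line $\Lambda$. By Lemma 7(b) these outer pairs overlap, so their ends are gates for a common level function on $\Lambda$. By symmetry assume $\kappa(q_i)<\kappa(q_i')$ for $i=1,2$, and $\kappa(q_2)<\kappa(q_1)$.

Let $vu$ be an exit of $(p_1',q_1')$. Then
$$[q_2\,q_1\,u\,v],\qquad u\notin\Lambda,\qquad q_2\in C(q_1',q_1)=C(p_1,q_1).\tag{2}$$

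*Thread pairs.* A geodesic through $q_2,q_1,u$ enters $q_1$ from $C(p_1,q_1)$. It must continue along the vertices of degree $2$ towards $p_1$. Therefore $u\in L(p_1,q_1)=L(p_1',q_1')$, a contradiction.

*Branch pairs.* By (2), $v\notin I(q_2,q_2')$. Hence $v\in C(q_2,q_2')=C(p_2',q_2')$.

If $\kappa(p_2)\le\kappa(q_1)$, then $[q_2\,p_2\,q_1]$, so some geodesic from $v$ to $p_2$ contains $u$. By Lemma 6(a) it passes through $q_2'$, and so it lies in $\Lambda$. This contradicts (2).

Thus $\kappa(p_2)>\kappa(q_1)$, and $q_1$ lies on the unique geodesic from $p_2$ to $q_2$. But $q_1$ has at least two neighbours in $C(q_1',q_1)$. Both have level $\kappa(q_1)-1$, so both lie in $I(q_1,q_2)$. This contradicts uniqueness. ∎

**Proposition 11.** Any $w$ vertex-disjoint rods have $O(M^{5/6}w^{1/6})$ internal vertices in total. Of these, $O(M^{2/3}w^{1/3})$ have degree at least $3$.

*Proof.* Let $E$ be a family of branch pairs in which every vertex occurs at most $R$ times. For each line $L$ generated by $E$, choose a largest star in $E$ with that line, of size $s_L$. Lemmas 8(b) and 9 give $|E|\le\sum_L(2s_L+1)$.

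Count the ordered couples within the chosen stars. By Lemma 10 there are at most $2\ell$ choices for $(q,q')$, and then at most $R$ choices for $p$. These determine the line and its chosen star, and hence $p'$. So $\sum_Ls_L(s_L-1)\le2\ell R$. By Cauchy–Schwarz,
$$|E|=O(\ell\sqrt R).\tag{3}$$
For thread pairs, $(q,q')$ determines $C(p,q)=C(q',q)$, and hence determines $p$ by Lemma 9. The same count shows that $G$ has $O(\ell)$ thread pairs.

Let $B$ be the number of internal vertices of degree at least $3$. Suppose $B\ge6w$ and put $R=\lfloor B/(2w)\rfloor$. At least $B/2$ of these vertices can be split into groups of size $R$, each within one rod. The groups contain $\Omega(BR)$ branch pairs, so (3) gives $B=O(M^{2/3}w^{1/3})$. This bound also holds when $B<6w$, since $w\le M$.

The other internal vertices form at most $B+w$ paths of vertices of degree $2$. Such a path with $r$ vertices contains $\binom{r-1}2$ thread pairs. By Cauchy–Schwarz, their total size is $O\big(B+w+\sqrt{\ell(B+w)}\big)=O(M^{5/6}w^{1/6})$. ∎

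## 4. Counting maximal pairs

A pair $\{p,q\}$ *extends at $q$* if some $v\ne q$ satisfies $[p\,q\,v]$ and $L(p,v)=L(p,q)$. It is *maximal* if it extends at neither end. By Lemma 5, a maximal pair is not nested along a geodesic inside another pair with the same line.

**Proposition 12.** Let $F$ be a family of maximal pairs with tame lines. If every star in $F$ has size at most $\sigma$, where $\sigma\ge1$, then $|F|=O(\sigma M\log^2n)$.

*Proof.* It suffices to prove the bound $O(\sigma M\log n)$ when all lengths lie in $[D,1.1D)$.

**Bands.** For each line, choose an inclusion-maximal family of pairwise opposed generators in $F$. By Lemma 8, at most $(2\sigma+1)\ell+n$ pairs are chosen. Assign each member of $F$ to a chosen pair that has the same line and overlaps it.

Use the levels of the chosen pair. Split the members assigned to it into $O(1)$ *bands*, in each of which the levels of the lower ends differ by less than $0.1D$. There are $O(\sigma M)$ bands in total.

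No two members of a band are nested. We can therefore list them as $(p_i,q_i)$ with
$$\kappa(p_1)<\dots<\kappa(p_N)<\kappa(q_1)<\dots<\kappa(q_N).$$
All these vertices are gates of their common line $L$. Also $\kappa(q_N)-\kappa(q_1)<0.2D$.

$(*)$ *Let $i\ge2$, and let $v\in L$ be alone on its level, with $\kappa(v)<\kappa(p_i)$. Then some geodesic from $v$ to $q_i$ avoids $I(p_i,q_{i-1})$.*

If $v$ is below $p_{i-1}$, we can prolong the geodesic obtained for $p_{i-1}$. So assume $\kappa(v)\ge\kappa(p_{i-1})$. Then $v$ is a gate by Lemma 5(c). By maximality and Lemma 5(b), some geodesic from $v$ to $q_i$ leaves $L$. If it met $I(p_i,q_{i-1})$, it would lie in $I(p_{i-1},q_{i-1})\cup I(p_i,q_i)\subseteq L$. This proves $(*)$. Its mirror image holds too.

**Links.** For $2\le i\le N-2$, call $(p_i,q_{i+1})$ a *link*. Its line is $\Lambda=L\cup I(p_i,q_{i+1})$, and we extend $\kappa$ to the levels of $\Lambda$. We claim that only $O(\ell)$ distinct pairs are links.

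Apply $(*)$ with $v=p_{i-1}$, and its mirror image with $v=q_{i+2}$. This shows that a link is bypassed in both directions. So links with the same line overlap, and their ends are gates of that line.

Let $(\tilde p,\tilde q)$ be another link with line $\Lambda$, with $\tilde p$ its lower end. Suppose that $0<\kappa(p_i)-\kappa(\tilde p)<0.8D$. Then $\kappa(\tilde q)>\kappa(p_{i+1})$, and there are two cases.

* If $\kappa(\tilde q)\le\kappa(q_i)$, then $\tilde q$ lies in $I(p_{i+1},q_i)$ and on every geodesic from $p_i$ to $q_{i+1}$. This contradicts $(*)$ for the index $i+1$.
* If $\kappa(\tilde q)>\kappa(q_i)$, then $(*)$ gives a geodesic from $\tilde p$ to $q_i$ avoiding $p_i$. It lies in $I(\tilde p,\tilde q)\subseteq\Lambda$, although $p_i$ is alone on its level in $\Lambda$.

So distinct lower ends of links with line $\Lambda$ are at least $0.8D$ apart. The mirror argument applies to upper ends. These links overlap and have length below $1.2D$, so there are $O(1)$ of them. This proves the claim.

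**Recovering pairs from links.** Different bands may share a link. To handle this we use heavy paths, as in Sleator and Tarjan [10].

Fix an ordering of the vertices, and a breadth-first search tree $T_r$ rooted at each vertex $r$. At each non-leaf of $T_r$, call one edge to a child with a largest subtree *heavy*. A path from the root has at most $\log_2n$ non-heavy edges.

For a band, let $r$ be the first vertex on the lowest level of $L$. Any link $(p,q)$ of the band determines $r$, as the first vertex of $C(q,p)$ farthest from $p$. The path in $T_r$ from $r$ to $p_N$ lies in $L$, so it passes through $p_1,\dots,p_N$.

Call $i$ *good* if $2\le i\le N-2$ and the tree path from $p_i$ to $p_{i+1}$ has only heavy edges. All but $3+\log_2n$ indices of each band are good. It remains to show that, for good $i$, the ordered link $(p_i,q_{i+1})$ determines $p_{i+1}$. There are then $O(\ell)$ good indices in total, and the proposition follows.

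Suppose a good index $j$ of another band, written with tildes, gives the same link $(p,q)$, but $\tilde a=\tilde p_{j+1}$ differs from $a=p_{i+1}$. Both vertices lie on the heavy path descending from $p$, so we may assume $[p\,\tilde a\,a]$. Use the levels of $L(p,q)$ for both bands.

We have $I(a,q)\subseteq I(\tilde a,q)\subseteq\tilde L$. Hence $a\in I(p,\tilde q_j)$, and so $I(p,a)\subseteq\tilde L$. It follows that $\tilde a$ is alone on its level in $L$.

By $(*)$, some geodesic from $\tilde a$ to $q$ avoids $I(a,q_i)$. It passes through the gate $\tilde q_{j-1}$ of $\tilde L$, which lies in $I(a,q)$. Therefore $\tilde q_{j-1}$ is above $q_i$, and $q_i\in I(\tilde p_{j-1},\tilde q_{j-1})$.

The lines $L$ and $\tilde L$ agree below $p$, so $\tilde p_{j-1}$ is alone on its level in $L$. By $(*)$, some geodesic from $\tilde p_{j-1}$ to $q_i$ avoids $p$. This geodesic lies in $\tilde L$, where $p$ is alone on its level. This is a contradiction. ∎

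## 5. Proof of Theorem 1

Fix a root $o$. If $xy$ is an edge and $d(o,y)=d(o,x)+1$, call $y$ a *child* of $x$ and $x$ a *parent* of $y$. The edge is *plain* if $y$ is the only child of $x$ and $x$ is the only parent of $y$.

The plain edges partition the vertices into geodesics, called *legs*, some of which may be single vertices. Let $k(o,v)$ be the number of vertices in the leg containing $v$.

Every leg is a rod. Indeed, let $z$ be off the leg and adjacent to an internal vertex $x_j$. Then $d(o,z)=d(o,x_j)$. A path of length $|i-j|$ from $x_i$ to $z$ would be monotone in distance from $o$. It would have to follow the leg and end at $x_j$, which is impossible.

The next lemma enlarges a pair in a way that can be undone cheaply when legs are short.

**Lemma 13.** One can assign to every ordered pair $(a,b)$ a vertex $t=t(a,b)$ with $[a\,b\,t]$, and a positive integer $\lambda(a,b)$, so that the following hold.

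(i) $C(t,a)=C(b,a)$, and $\{a,t\}$ does not extend at $t$. If $t\ne b$, then $L(a,t)$ is tame.

(ii) If $\{a,b\}$ does not extend at $a$, then neither does $\{a,t\}$.

(iii) Given $a,t,k$, at most $2k$ vertices $b$ have $t(a,b)=t$ and $\lambda(a,b)\le k$.

(iv) If $o\in I(a,b)\setminus\{b\}$ and $C(o,b)=C(a,b)$, then $\lambda(a,b)\le k(o,b)$.

*Proof.* Let $L=L(a,b)$. Choose $b^*$ farthest from $a$ subject to $[a\,b\,b^*]$ and $L(a,b^*)=L$. Starting at $b$, go up through the levels for as long as they are singletons, stopping at $b^*$ at the latest. Call the vertices visited $b=y_1,\dots,y_\lambda$. This defines $\lambda$.

* *Case 1: $y_\lambda=b^*$.* Put $t=b^*$.
* *Case 2: $y_\lambda\ne b^*$.* Let $c$ be the vertex on the next singleton level above $y_\lambda$. It is a gate by Lemma 5(c). Choose distinct vertices $t,\tilde t$ on the level just below $c$. From the root $a$, all children of $t$ lie in $C(a,b)$, so $c$ is the only one.

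(i) We have $C(b^*,a)\subseteq C(t,a)\subseteq C(b,a)$, and the outer sets are equal by Lemma 5. In Case 1 there is no extension at $t$, by the choice of $b^*$.

In Case 2, $[a\,t\,v]$ with $v\ne t$ implies $\tilde t\in I(a,c)\subseteq L(a,v)$. However, $\tilde t\notin L(a,t)$, because $d(a,\tilde t)=d(a,t)\ge2$ and $d(t,\tilde t)\le2$. So again there is no extension.

If $t\ne b$, then $L(a,t)$ has a non-closed generator: $(a,b)$ in Case 1 and $(a,t)$ in Case 2.

(ii) Suppose $v\ne a$, $[v\,a\,t]$ and $L(v,t)=L(a,t)$. Then $v$ is a gate of $L(a,t)$. We check that it is also a gate of $L$. In Case 1 this is immediate.

In Case 2 the two lines agree below $a$, so we need $[v\,a\,x]$ for each $x\in L$ above $a$. If $\kappa(x)\ge\kappa(c)$, this holds because $x\in C(a,t)$. In particular $[v\,a\,c]$, and every other such $x$ lies in $I(a,c)$.

All geodesics from $v$ to $t$ pass through $a$, so $I(v,b)=I(v,a)\cup I(a,b)\subseteq L$. Lemma 5(b) gives $L(v,b)=L$. Thus $\{a,b\}$ extends at $a$.

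(iii) The vertex $b$ is determined by $a,t,\lambda$ and the case. In Case 1 it is the unique vertex of $I(a,t)$ at distance $\lambda-1$ from $t$. In Case 2, first recover $c$ as the only child of $t$. Then $y_\lambda$ is on the highest singleton level of $I(a,c)$ below $c$, and $b$ is $\lambda-1$ levels lower.

(iv) Let $i<\lambda$ and take $o$ as the root. Each child of $y_i$ lies in $C(o,b)=C(a,b)$, so it equals $y_{i+1}$. Each parent of $y_{i+1}$ lies in $I(a,y_{i+1})\subseteq L$, so it equals $y_i$. Thus $y_iy_{i+1}$ is plain. ∎

*Proof of Theorem 1.* We may assume that $n$ is large and $M\le n^{12/11}$.

By [4, Theorem 3], an $N$-point metric space with all nonzero distances in $\{1,2\}$ has $\Omega(N^{4/3})$ lines. Distinct lines of a subspace come from distinct lines of $G$. So every closed neighbourhood in $G$ has fewer than $n/8$ vertices.

Let $S$ be the larger of the set of vertices of degree $2$ and the set of vertices of degree at least $3$. Then $|S|\ge n/2$.

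Call $(u,u')\in S^2$ *deep* if the closed balls of radius $d(u,u')$ about $u$ and about $u'$ each contain at least $|S|/4$ vertices of $S$. For fixed $u$, the condition at $u$ fails for fewer than $|S|/4$ choices of $u'$. So there are at least $n^2/8$ deep ordered pairs, and all have distance at least $2$.

Call a deep pair *$k$-short* if $k(u,u')\le k$ and $k(u',u)\le k$. For such a pair put
$$t'=t(u,u'),\qquad t=t(t',u).$$
By Lemma 13, $[t\,u\,u'\,t']$ holds and $\{t,t'\}$ is maximal. Also $\lambda(u,u')\le k$ and $\lambda(t',u)\le k$, the latter by (i) and by (iv) with $o=u'$. So each $(t,t')$ arises at most $4k^2$ times. It arises at most $4k$ times with $t=u$ or $t'=u'$.

We count the $k$-short pairs in three classes.

1. *$L(t,t')$ is not tame.* Then $(t,t')=(u,u')$ by Lemma 13(i). Lemma 7(c) gives $O(M^{3/2})$ pairs.

2. *The line is tame, and either $S$ consists of vertices of degree $2$, or both $t\ne u$ and $t'\ne u'$.* Consider a star $(p_i,q_i)$ of images of such pairs. Name preimages $a_i,b_i$ so that $[p_i\,a_i\,b_i\,q_i]$. The ball of radius $d(a_i,b_i)$ about $b_i$ has at least $n/8$ vertices, all within distance $d(a_i,q_i)$ of $q_i$.

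   Since $[q_i\,a_i\,p_i\,p_j\,a_j\,q_j]$, the balls for $i$ and $j$ can meet only if $a_i=p_i=p_j=a_j$. That vertex then has degree $2$, so it is an end of at most two members of the star. Thus no vertex lies in three balls, and the star has size at most $16$. Proposition 12 gives $O(k^2M\log^2n)$ pairs.

3. *The remaining pairs.* These occur only when $S$ consists of vertices of degree at least $3$, and they have $t=u$ or $t'=u'$. Lemma 8(a) and Proposition 12 give $O(kM^{3/2}\log^2n)$ pairs.

If $S$ consists of vertices of degree $2$, take $k=\lfloor cn/(\sqrt M\log n)\rfloor$ for a small constant $c>0$. Otherwise take $k=\lfloor n^{1/3}\rfloor$. In both cases $k\to\infty$, and at most $n^2/16$ deep pairs are $k$-short.

By symmetry and averaging, some root has at least $n/32$ vertices of $S$ in legs with more than $k$ vertices. These legs are $w\le n/k$ disjoint rods with only $o(n)$ end vertices. So they contain $\Omega(n)$ internal vertices from $S$.

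If $S$ consists of vertices of degree at least $3$, Proposition 11 gives $n=O(M^{2/3}n^{2/9})=O(n^{94/99})$, which is impossible. Hence $S$ consists of vertices of degree $2$, and Proposition 11 gives
$$n=O\big(M^{5/6}(\sqrt M\log n)^{1/6}\big)=O\big(M^{11/12}(\log n)^{1/6}\big).$$
Since $\ell=M-n$, the theorem follows. ∎

*Proof of Corollary 2.* Part (a) is immediate.

For (b), contracting a bridge does not increase the number of lines, as observed in [2]. Indeed, each new line is the image of the line generated by closest preimages of its generators.

Suppose $\ell(G)<n':=n-\mathrm{br}(G)$. Contracting all bridges gives a bridgeless graph with $n'$ vertices and fewer than $n'$ lines. By (a), $n'=O(1)$. So $G$ has $O(1)$ lines and $O(1)$ non-bridge edges. It also has $O(1)$ leaves, since no three leaves lie on a geodesic.

The bridges form a forest whose leaves are leaves of $G$ or ends of non-bridge edges. Hence all but $O(1)$ vertices of $G$ have degree $2$ and lie on two bridges. Suppressing them leaves a graph of bounded order. ∎

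## 6. Proof of Theorem 3

The construction refines Xiaomin Chen's example of many cycles through one vertex, described in [5].

Let $K\ge2$. A *tower* consists of three paths $A,B,C$, called *columns*, each with vertices of heights $0,\dots,K^3$. At each *rung height* $iK$, add the two horizontal edges $AB,BC$ if $i$ is even, and $AC,CB$ if $i$ is odd.

Take $K^4$ disjoint towers and a vertex $s$, of height $-1$, adjacent to all vertices of height $0$. This graph has $n=\Theta(K^7)$ vertices.

Let $x,y$ lie in one tower, with height difference $\Delta$. The following facts are immediate.

* **(T1)** $d(x,y)=\Delta$ exactly when $x,y$ lie in the same column.
* **(T2)** If they lie in different columns and $\Delta\ge2K$, then $d(x,y)=\Delta+1$.
* **(T3)** Always $d(x,y)\le\Delta+K+2$.

**No line is universal.** Two vertices in different towers generate the union of their columns and $\{s\}$. Two vertices in different columns of one tower generate a line that misses all other towers.

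Any other two vertices have a unique geodesic, lying in a column together with $s$. So it suffices to find, for each edge of such a geodesic, a vertex equidistant from its ends. Every edge at $s$ lies in a triangle.

Now take an edge of a column $X$ between two consecutive rung heights. Some column $Y$ is adjacent to $X$ at exactly one of these two heights. Index the vertices of this section by their height difference from that one. For $0\le a,b\le K$,
$$d(X_a,Y_b)=\min(a+b+1,\;2K-a-b+2).$$
So $Y_{K-a}$ is at distance $K+1$ from both $X_a$ and $X_{a+1}$.

**There are $O(K^8)$ lines.** Vertices in different towers generate $O(K^8)$ lines, and $s$ is a generator of $O(K^7)$ lines. Within each tower there are $O(K^4)$ choices of two vertices with $\Delta<7K$. For the rest we use the following claim.

*Let $x,x'$ be adjacent vertices of a column, neither at a rung height. Let $y$ lie in the same tower, with height differing from both by at least $5K$. Then $L(x,y)=L(x',y)$.*

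Say $x'$ is nearer to $y$. Both $x$ and $x'$ have degree $2$. By (T1) and (T2), every geodesic containing $x$ and $y$ contains $x'$. So $L(x,y)\subseteq L(x',y)$.

Conversely, a geodesic containing $x'$ and $y$ but not $x$ has $x'$ as an end. Let $z$ be its other end. It suffices to show $d(x,z)=d(x',z)+1$, since the geodesic then extends to $x$.

If $z$ is outside the tower, the geodesic runs down the column to $s$, and the equality is clear. Otherwise (T3) forces the height of $z$ to be at least $2K$ beyond that of $x'$, in the direction of $y$. The equality then follows from (T1) and (T2). This proves the claim.

Partition each tower into its vertices at rung heights and the paths between them. There are $O(K^2)$ parts. By the claim, when $\Delta\ge7K$ the line depends only on the parts containing its two generators. So each tower contributes $O(K^4)$ lines, and the total is $O(K^8)=O(n^{8/7})$. ∎
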